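\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\Xtor}{X_{L}^{\mathrm{tor}}}
\newcommand{\XBB}{X_{L}^{\mathrm{BB}}}
\newcommand{\Ztor}{Z^{\mathrm{tor}}}
\newcommand{\meas}{\,\frac{dx\,dy}{y^{2}}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CH}{CH}

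\begin{document}

\title[Modularity on toroidal compactifications]{A short proof of the modularity of special divisors on toroidal compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bruinier and Zemel proved that the special divisors on a toroidal compactification of an orthogonal Shimura variety, corrected by suitable boundary terms, are the coefficients of a modular form. We give a short proof, in which the orders of a Borcherds product along all boundary divisors come from a single elementary limit of the theta integral.
\end{abstract}

\maketitle

\section{Introduction}

Hirzebruch and Zagier \cite{HZ} discovered that the special curves on a compactified Hilbert modular surface, once corrected by curves lying over the cusps, are the coefficients of a modular form. For orthogonal Shimura varieties of any dimension, Borcherds \cite{Bo2} proved modularity in the Chow group of the open variety, and Kudla \cite{K2} asked for a version on toroidal compactifications. For divisors this question was answered by Bruinier and Zemel \cite{BZ}. The purpose of this paper is to give a simpler proof of their theorem.

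To state it, fix an even lattice $L$ of signature $(n,2)$, with discriminant group $\Delta_{L}=L^{*}/L$ and Weil representation $\rho_{L}$. The discriminant kernel $\Gamma_{L}\subseteq\operatorname{SO}^{+}(L)$ acts on the Hermitian domain $\calD$ of $L$, with quotient $X_{L}$. For $\mu\in\Delta_{L}$ and $0<m\in\frac{\mu^{2}}{2}+\ZZ$, the sum of the divisors $\lambda^{\perp}\subseteq\calD$ over all $\lambda\in\mu+L$ with $\lambda^{2}=2m$ descends to the special divisor $Z(m,\mu)$ on $X_{L}$. Sums over $m$ and $\mu$ always run over such pairs. We write $\calL$ for the rational divisor class of the bundle of automorphic forms of weight 1. Borcherds' result reads as follows.

\begin{thm} \label{open}
The series $-\calL\,\ee_{0}+\sum_{m,\mu}[Z(m,\mu)]\,q^{m}\ee_{\mu}$, with coefficients in $\CH^{1}(X_{L})\otimes\QQ$, is a modular form of weight $1+\frac{n}{2}$ for $\rho_{L}$.
\end{thm}

Let $\Xtor$ be any toroidal compactification of $X_{L}$. We do not require $\Gamma_{L}$ to be neat, or the fans to be smooth or simplicial. Every boundary divisor $B_{\omega}$ comes from a ray $\RR_{+}\omega$ in the fan at some 0-dimensional cusp. Bruinier and Zemel set
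\begin{equation} \label{Ztordef}
\Ztor(m,\mu)=Z(m,\mu)+\sum_{\omega}\mult_{\omega}(F_{m,\mu})\cdot B_{\omega},
\end{equation}
with one term for each boundary divisor. Here $Z(m,\mu)$ also denotes its closure, $F_{m,\mu}$ is a harmonic Maass form with principal part $q^{-m}(\ee_{\mu}+\ee_{-\mu})$, and $\mult_{\omega}$ is a regularized integral against the theta function of a Lorentzian lattice if $\omega^{2}<0$, and of a definite lattice if $\omega^{2}=0$ (see Definition \ref{mults}). The following is Theorem 1.2 of \cite{BZ}.

\begin{thm} \label{main}
If $n$ exceeds the Witt rank of $L$, then the series
\begin{equation} \label{series}
-\calL\,\ee_{0}+\sum_{m,\mu}[\Ztor(m,\mu)]\,q^{m}\ee_{\mu},
\end{equation}
with coefficients in $\CH^{1}(\Xtor)\otimes\RR$, is a holomorphic modular form of weight $1+\frac{n}{2}$ for $\rho_{L}$.
\end{thm}

The constant term is given in \cite{BZ} as the bundle of weight $-\frac{1}{2}$. That value goes with the halved divisors $\frac{1}{2}\Ztor(m,\mu)$. For the divisors as defined there and here, the proof in \cite{BZ} also yields weight $-1$, and Example \ref{Igusa} confirms this normalization.

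\smallskip

As in \cite{Bo2} and \cite{BZ}, Serre duality reduces the theorem to finding the divisor of the Borcherds product $\Psi$ of a weakly holomorphic form $F$. The whole difficulty is to show that the order of $\Psi$ along $B_{\omega}$ is $\mult_{\omega}(F)$. This order can be read off from one generic path $Z+it\omega$, $t\to\infty$, in the tube domain. Since $\log|\Psi|$ is essentially the theta lift $\Phi(\cdot,F)$, it is enough to prove that
\begin{equation} \label{slopeInt}
\lim_{t\to\infty}\frac{\Phi(Z+it\omega,F)}{t}=8\pi\mult_{\omega}(F).
\end{equation}
We take this limit under the integral sign. The ray determines an isotropic sublattice $U\subseteq L$ of rank 1 or 2, and we split the Siegel theta function into sums over cosets of $U$. The cosets orthogonal to $U$ give Riemann sums for a Gaussian integral, whose limits add up to the theta function defining $\mult_{\omega}$. The Cauchy--Schwarz inequality removes the other cosets and provides the domination. Errors of size $o(t)$ are harmless, so crude bounds suffice, and one argument covers both kinds of boundary divisor.

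\smallskip

The survey \cite{GT} lists three solutions of Kudla's problem for divisors. The proof in \cite{BZ} starts from the Fourier expansions, computed in \cite{Br}, of the lifts of $F_{m,\mu}$ in signatures $(n,2)$ and $(n-1,1)$, and analyzes their terms near every boundary stratum. Engel, Greer, and Tayou \cite{EGT} obtain a variant with other boundary terms, for simplicial fans, from the Kudla--Millson theorem, a splitting of the second homology, toric intersection theory, and indefinite theta series. Garc\'{\i}a \cite{Ga} treats degrees along curves, using Kudla--Millson forms and the orbit theorems of Schmid \cite{Sch}. The boundary orders of $\Psi$ are also encoded in the product expansions of \cite{Bo1} and \cite{K3}, as Remark 5.3 of \cite{BZ} explains.

Our argument uses no Fourier or product expansion of a lift, no Weyl chambers or Weyl vectors, and no result of \cite{BZ}. Apart from the standard constructions needed to state Theorem \ref{main}, we quote only the two ingredients of Theorem \ref{open}: the existence of $\Psi$ on the open domain (Theorem \ref{Borcherds}) and the modularity criterion (Proposition \ref{criterion}). The longer analysis in \cite{BZ} also gives a separate theorem on Green currents, which we neither need nor reprove.

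Several of the ideas have precedents. The closest is in \cite{Ga}, where residues of Green functions are computed along nilpotent orbits, of which our paths are examples. Howard \cite{Ho} had earlier studied the boundary behavior of Kudla's Green functions in the unitary case. Parts $(i)$ and $(ii)$ of Lemma \ref{majorant} are a weak form of the norm estimates of \cite{Sch}. The pointwise limit of the theta function corresponds to the leading term in Theorem 5.2 of \cite{Bo1}, and the splitting of the theta integral into a compact part and a strip is used in Section 6 of \cite{Bo1} and in \cite{K1}.

\smallskip

Section \ref{Boundary} describes the boundary divisors and the orders along them. Section \ref{Lifts} defines the multiplicities and proves \eqref{slopeInt}, and Section \ref{Modularity} deduces Theorem \ref{main}. We assume throughout that $n$ exceeds the Witt rank of $L$.

\section{Boundary Divisors of Toroidal Compactifications \label{Boundary}}

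This section fixes coordinates and recalls the chart at a general point of a boundary divisor. Lemma \ref{order} contains all that we shall use about $\Xtor$.

\subsection{The Tube Domain Model}

The domain $\calD$ is a connected component of the set of lines $\CC Z_{L}\subseteq L_{\CC}$ with $Z_{L}^{2}=0$ and $(Z_{L},\overline{Z}_{L})<0$. We identify such a line with the negative definite plane $v$ spanned by $\Re Z_{L}$ and $\Im Z_{L}$. An \emph{automorphic form of weight $k$} is a $\Gamma_{L}$-invariant meromorphic function of $Z_{L}$ that is homogeneous of degree $-k$. For $\lambda\in L_{\RR}$, with projections $\lambda_{v}$ and $\lambda_{v^{\perp}}$, put
\[R(\lambda,v)=-\lambda_{v}^{2}=\frac{2|(\lambda,Z_{L})|^{2}}{|(Z_{L},\overline{Z}_{L})|}\qquad\text{and}\qquad\|\lambda\|_{v}^{2}=\lambda_{v^{\perp}}^{2}-\lambda_{v}^{2}=\lambda^{2}+2R(\lambda,v).\]
The \emph{majorant} $\|\cdot\|_{v}$ is a Euclidean norm, for which $(\lambda,\nu)$ is the inner product of $\lambda$ and $\nu_{v^{\perp}}-\nu_{v}$. Hence
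\begin{equation} \label{CS}
\|\lambda\|_{v}^{2}\geq R(\lambda,v)\geq0\qquad\text{and}\qquad|(\lambda,\nu)|\leq\|\lambda\|_{v}\|\nu\|_{v}.
\end{equation}

Let $I=\ZZ z$ be a primitive isotropic sublattice of $L$, and let $K=(I^{\perp}\cap L)/I$. Choose an isotropic $z'\in L_{\QQ}$ with $(z,z')=1$, and identify $K_{\RR}$ with $\{z,z'\}^{\perp}$. For one of the two cones $C$ of negative vectors in $K_{\RR}$, the map
\begin{equation} \label{tube}
Z\mapsto Z_{L}=Z+z'-\tfrac{Z^{2}}{2}z
\end{equation}
identifies $K_{\RR}+iC$ with $\calD$, and the translations contained in $\Gamma_{L}$ are those by $K$. We write $Y=\Im Z$, and $|\kappa|=\sqrt{-\kappa^{2}}$ for $\kappa$ in the closure $\overline{C}$. Then $(Z_{L},\overline{Z}_{L})=-2|Y|^{2}$.

\subsection{Orders Along the Boundary}

The Baily--Borel compactification $\XBB$ is a normal projective variety, on which the automorphic forms of some weight $k_{0}>0$ define a line bundle \cite{BB}. By the assumption on the Witt rank, its boundary is empty or has codimension at least 2.

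The variety $\Xtor$ is determined by an admissible collection of fans, one in $\overline{C}$ for each $I$. It is normal and complete, and it maps onto $\XBB$. The class $\calL$ on $\Xtor$ is defined by pulling back along this map. By a \emph{ray} we mean a lattice $I$ together with the primitive generator $\omega\in K\cap\overline{C}$ of a 1-dimensional cone in its fan. To a ray we attach the primitive isotropic lattice
\begin{equation} \label{Udef}
U=\begin{cases}I&\text{if }\omega^{2}<0,\\ \ZZ z\oplus\ZZ w&\text{if }\omega^{2}=0,\end{cases}
\end{equation}
where $w\in I^{\perp}\cap L$ represents $\omega$.

Write $K=K'\oplus\ZZ\omega$ and accordingly $Z=Z'+\sigma\omega$. The coordinates $Z'$ and $p=e^{2\pi i\sigma}$ embed $K\backslash\calD$ into $(K'_{\CC}/K')\times\CC$. For $Z\in\calD$ and $t\geq0$ the point $Z+it\omega$ stays in $\calD$, and its image tends to $(Z',0)$ as $t\to\infty$. Adding these limits to $K\backslash\calD$ gives an open set $\calD_{\omega}$. The next statement is part of the construction of $\Xtor$, see Sections III.5 and III.6 of \cite{AMRT}, and Proposition 3.4 of \cite{Mu} for the line bundle.

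\begin{prop} \label{chart}
The map $K\backslash\calD\to X_{L}$ extends to a holomorphic map $\calD_{\omega}\to\Xtor$, which is locally a quotient by a finite group. It takes $\{p=0\}$ onto a dense subset of a prime divisor in the boundary, and every such divisor arises from some ray. The trivialization of the bundle of automorphic forms over $K\backslash\calD$ given by \eqref{tube} extends to $\calD_{\omega}$.
\end{prop}

We let $B_{\omega}$ be the rational multiple of this prime divisor whose pullback to $\calD_{\omega}$ is $\{p=0\}$. It is called $B_{I,\omega}$ in \cite{BZ} if $\omega^{2}<0$, and $B_{J}$, with $J=U$, if $\omega^{2}=0$. Likewise, $Z(m,\mu)$ is the $\QQ$-divisor whose pullback to $\calD$ is $\sum\lambda^{\perp}$. These are the usual orbifold conventions, which are implicit in \cite{BZ}. They introduce no denominators when $\Gamma_{L}$ is neat.

\begin{lem} \label{order}
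A non-zero automorphic form $\Psi$ of weight $k\in k_{0}\ZZ$ has a divisor on $\Xtor$, of class $k\calL$. The coefficient $\ord_{\omega}(\Psi)$ of $B_{\omega}$ in this divisor satisfies
\[\log\big|\Psi\big((Z+it\omega)_{L}\big)\big|=-2\pi t\ord_{\omega}(\Psi)+O(1)\qquad(t\to\infty)\]
for almost every $Z\in\calD$. If $\Psi$ has no zeros or poles on $\calD$, then $\ord_{\omega}(\Psi)=0$.
\end{lem}

\begin{proof}
Since $\XBB$ is normal and its boundary has codimension at least 2, Levi's extension theorem makes $\Psi$ a meromorphic, hence rational, section of a line bundle on $\XBB$. If it has no zeros or poles on $X_{L}$, then by normality it has none on $\XBB$. Pulling back to $\Xtor$ gives the first and last assertions.

By Proposition \ref{chart} we have $\Psi(Z_{L})=p^{\ord_{\omega}(\Psi)}h(Z',p)$, where $h$ is meromorphic on $\calD_{\omega}$ and its divisor does not contain $\{p=0\}$. For $Z'$ outside a proper analytic subset, $h$ is holomorphic and non-zero at $(Z',0)$. As replacing $Z$ by $Z+it\omega$ multiplies $p$ by $e^{-2\pi t}$, the formula follows.
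\end{proof}

\section{Theta Lifts Near the Boundary \label{Lifts}}

We now define the multiplicities in \eqref{Ztordef} and show, in Theorem \ref{slope}, that they are the slopes of the theta lift along the rays.

\subsection{Theta Lifts and Boundary Multiplicities}

Let $\tau=x+iy$ lie in the upper half-plane, and put $q=e^{2\pi i\tau}$. We write $\calF$ for the standard fundamental domain of $\operatorname{SL}_{2}(\ZZ)$, and $\calF_{T}$ for its part with $y\leq T$. Let $\langle\cdot,\cdot\rangle$ be the bilinear form on $\CC[\Delta_{L}]$ for which the standard basis $\{\ee_{\mu}\}$ is orthonormal. We use the spaces
\[M\subseteq M^{!}\subseteq H\]
of holomorphic modular forms, weakly holomorphic modular forms, and harmonic Maass forms with cuspidal shadow, all of weight $1-\frac{n}{2}$ for $\overline{\rho}_{L}$. Every $F\in H$ is the sum of a holomorphic part $\sum_{\mu}\sum_{l\gg-\infty}c(\mu,l)q^{l}\ee_{\mu}$, in which $c(\mu,l)=c(-\mu,l)$, and a part that decays exponentially as $y\to\infty$ and vanishes if $F\in M^{!}$. The terms with $l<0$ form the \emph{principal part}. For $\lambda\in L^{*}$ we abbreviate
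\[c(\lambda)=c\big(\lambda+L,-\tfrac{\lambda^{2}}{2}\big).\]

By Propositions 3.5 and 3.11 of \cite{BF}, an element of $H$ with vanishing principal part lies in $M$, and for each pair $(m,\mu)$ there is $F_{m,\mu}\in H$ with principal part $q^{-m}(\ee_{\mu}+\ee_{-\mu})$. After averaging with $\overline{F_{m,\mu}(-\overline{\tau})}$ we may assume that its Fourier coefficients are real.

The Siegel theta function of $L$ is
\[\Theta_{L}(\tau,v)=y\sum_{\lambda\in L^{*}}q^{\lambda^{2}/2}e^{-2\pi yR(\lambda,v)}\ee_{\lambda+L}.\]
The \emph{theta lift} $\Phi(v,F)$ of \cite{Bo1} is the constant term at $s=0$ of the meromorphic continuation, from large $\Re s$, of
\begin{equation} \label{liftdef}
\lim_{T\to\infty}\int_{\calF_{T}}\langle\Theta_{L}(\tau,v),F(\tau)\rangle\,y^{-s}\meas.
\end{equation}

For a ray $\omega$, with $U$ as in \eqref{Udef}, we put
\[\theta_{\omega}(\tau)=\sum_{\lambda\in(U^{\perp}\cap L^{*})/U}g(\lambda,y)\,q^{\lambda^{2}/2}\ee_{\lambda+L},\qquad g(\lambda,y)=\begin{cases}|\omega|\sqrt{y/2}\;e^{-2\pi y(\lambda,\omega)^{2}/|\omega|^{2}}&\text{if }\omega^{2}<0,\\ 1&\text{if }\omega^{2}=0.\end{cases}\]

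\begin{defn} \label{mults}
The \emph{multiplicity} of $F\in H$ along the ray $\omega$ is
\[\mult_{\omega}(F)=\frac{1}{8\pi}\lim_{T\to\infty}\int_{\calF_{T}}\langle\theta_{\omega}(\tau),F(\tau)\rangle\meas.\]
\end{defn}

For $y\geq1$ we have $g(\lambda,y)\leq\sqrt{y}\,g(\lambda,1)$, so that integration over $x$ leaves an integrand of size $O(y^{-3/2})$. The limit therefore exists, and regularizing as in \eqref{liftdef} would give the same value. The substitution $x\mapsto-x$ shows that $\mult_{\omega}(F_{m,\mu})$ is real.

These are the multiplicities of Definition 4.18 of \cite{BZ}. Indeed, in the notation used there, $\theta_{\omega}$ is $\frac{|\omega|}{\sqrt{2}}\uparrow^{L}_{K}\Theta_{K}\big(\tau,\frac{\omega}{|\omega|}\big)$ if $\omega^{2}<0$, and it is $\uparrow^{L}_{D}\Theta_{D}(\tau)$, for $D=(U^{\perp}\cap L)/U$, if $\omega^{2}=0$. Hence $\mult_{\omega}(F_{m,\mu})$ equals $\frac{|\omega|}{8\sqrt{2}\pi}\Phi^{K}_{m,p_{K}\mu}\big(\frac{\omega}{|\omega|}\big)$ in the first case and $\frac{1}{8\pi}\Phi^{D}_{m,p_{D}\mu}$ in the second.

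\subsection{Estimates Along a Ray}

Fix a ray $\omega$, and let $r\in\{1,2\}$ be the rank of $U$. Fix also a point $Z\in\calD$ that is \emph{generic}, in the sense that $(\lambda,Z_{L})\neq0$ for all $0\neq\lambda\in L^{*}$. Almost every point has this property. We set
\[Z_{t}=Z+it\omega,\qquad Y_{t}=Y+t\omega,\qquad\ell_{t}(\lambda)=\big(\lambda,(Z_{t})_{L}\big),\]
and write $R_{t}(\lambda)$ and $\|\lambda\|_{t}$ for $R(\lambda,v)$ and $\|\lambda\|_{v}$ at the point $Z_{t}$. With $\eta=-(\omega,Y)>0$ we have
\begin{equation} \label{Rt}
R_{t}(\lambda)=\frac{|\ell_{t}(\lambda)|^{2}}{|Y_{t}|^{2}}\qquad\text{and}\qquad|Y_{t}|^{2}=|Y|^{2}+2\eta t+|\omega|^{2}t^{2},
\end{equation}
so that $|Y_{t}|^{r}\asymp t$ for $t\geq1$. By \eqref{tube} we have $\ell_{t}(z)=1$, as well as
\begin{equation} \label{linear}
\ell_{t}(\lambda)=\ell_{0}(\lambda)+it(\lambda,\omega)\quad\text{and}\quad\Im\ell_{t}(\lambda)=(\lambda,Y_{t})\qquad\text{for }\lambda\perp z.
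\end{equation}
If $r=2$ then $\Im\ell_{t}(w)=-\eta$. Thus $\ell_{0}(U)$ is a discrete subgroup of $\CC$ in both cases. From now on $t\geq1$. Implied constants may depend on $L$, $\omega$, $Z$, and $F$, and on nothing else.

The first lemma evaluates the sums
\[G_{t}(\lambda,y)=\sum_{u\in U}e^{-2\pi yR_{t}(\lambda+u)}.\]

\begin{lem} \label{Gauss}
For all $\lambda\in L^{*}$ and $y>0$ we have $G_{t}(\lambda,y)\ll1+ty^{-r/2}$. If $\lambda\perp U$, then $\frac{y}{t}G_{t}(\lambda,y)\to g(\lambda,y)$ as $t\to\infty$.
\end{lem}

\begin{proof}
For a Schwartz function $f$ on $\RR$, the difference $\sum_{k\in\ZZ}f(k)-\int f$ equals $\int(\xi-\lfloor\xi\rfloor-\frac{1}{2})f'(\xi)\,d\xi$, so it is bounded by $\frac{1}{2}\int|f'|$. In particular
\begin{equation} \label{Riemann}
\Big|\sum_{k\in\ZZ}e^{-\pi(k+b)^{2}/A^{2}}-A\Big|\leq1\qquad\text{for }b\in\RR\text{ and }A>0.
\end{equation}
Take $A=|Y_{t}|/\sqrt{2y}$. Then $2\pi yR_{t}(\lambda+kz)=\pi|\ell_{t}(\lambda)+k|^{2}/A^{2}$, and hence
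\begin{equation} \label{sumz}
\sum_{k\in\ZZ}e^{-2\pi yR_{t}(\lambda+kz)}=(A+\varepsilon)\,e^{-\pi(\Im\ell_{t}(\lambda))^{2}/A^{2}}\qquad\text{with }|\varepsilon|\leq1.
\end{equation}
If $r=1$ then this sum is $G_{t}(\lambda,y)$. We have $A/t\to|\omega|/\sqrt{2y}$, and $\Im\ell_{t}(\lambda)/t\to(\lambda,\omega)$ for $\lambda\perp z$, which gives the limit.

If $r=2$ then we apply \eqref{sumz} to $\lambda+jw$, which lowers $\Im\ell_{t}$ by $j\eta$, and sum over $j\in\ZZ$ by \eqref{Riemann}. The result is
\[G_{t}(\lambda,y)=(A+\varepsilon')\big(\tfrac{A}{\eta}+\varepsilon''\big)\qquad\text{with }|\varepsilon'|,|\varepsilon''|\leq1,\]
and the limit follows from $A^{2}/t\to\eta/y$. In both cases $G_{t}(\lambda,y)\ll1+A^{r}\ll1+ty^{-r/2}$.
\end{proof}

The second lemma allows us to sum over the cosets of $U$.

\begin{lem} \label{majorant}
The majorants along the path $Z_{t}$ have the following properties.
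\begin{enumerate}[$(i)$]
\item There is a positive definite quadratic form $Q$ on $L_{\RR}/U_{\RR}$ such that $\|\lambda\|_{t}^{2}\geq Q(\lambda)$ for all $\lambda$ and $t$.
\item The minimum of $\|\lambda\|_{t}$ over $\lambda\in L^{*}\setminus U^{\perp}$ tends to $\infty$ with $t$.
\item Given $N>0$, there is $\delta>0$ such that $R_{t}(\lambda)\geq\delta/t^{2}$ for all large $t$, uniformly in the vectors $0\neq\lambda\in L^{*}$ with $\lambda^{2}\leq N$.
\end{enumerate}
\end{lem}

Note that $L^{*}/U$ maps with finite kernel onto a lattice in $L_{\RR}/U_{\RR}$, so that
\begin{equation} \label{summable}
\sum_{\lambda\in L^{*}/U}e^{-Q(\lambda)}<\infty.
\end{equation}

\begin{proof}
Let $\nu\in U^{\perp}$. If $r=1$ then $|Y_{t}|\asymp t$, and if $r=2$ then $(\nu,\omega)=0$. Either way, \eqref{Rt} and \eqref{linear} show that $\|\nu\|_{t}^{2}=\nu^{2}+2R_{t}(\nu)$ is bounded in $t$. We can thus choose a real basis $\{\nu_{j}\}$ of $U^{\perp}$ with $\sum_{j}\|\nu_{j}\|_{t}^{2}\leq1$ for all $t$. By \eqref{CS}, the form $Q(\lambda)=\sum_{j}(\lambda,\nu_{j})^{2}$ satisfies $(i)$.

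For $u\in U$ we have $u^{2}=(u,\omega)=0$, and so $\|u\|_{t}^{2}=2|\ell_{0}(u)|^{2}/|Y_{t}|^{2}\to0$. Any $\lambda\in L^{*}\setminus U^{\perp}$ pairs to a non-zero integer with some member $u$ of a fixed basis of $U$. Then $\|\lambda\|_{t}\geq1/\|u\|_{t}$ by \eqref{CS}, which gives $(ii)$.

For $(iii)$ we may assume that $R_{t}(\lambda)\leq1$, and hence $\|\lambda\|_{t}^{2}\leq N+2$. For large $t$, parts $(i)$ and $(ii)$ confine $\lambda$ to a fixed finite set of cosets of $U$, all contained in $U^{\perp}$. As $|Y_{t}|\ll t$, it suffices to bound $|\ell_{t}|$ away from 0 on the non-zero vectors of one such coset $\lambda+U$, for which we use \eqref{linear}. If $(\lambda,\omega)\neq0$ then $U=\ZZ z$, and $|\Im\ell_{t}|$ is constant on the coset and tends to $\infty$. If $(\lambda,\omega)=0$ then $\ell_{t}=\ell_{0}$ on the coset. Its values lie in a translate of the discrete group $\ell_{0}(U)$, and they are non-zero at non-zero vectors because $Z$ is generic.
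\end{proof}

\subsection{The Slope of the Theta Lift}

The two lemmas combine to give \eqref{slopeInt}.

\begin{thm} \label{slope}
For every $F\in M^{!}$, every ray $\omega$, and every generic $Z\in\calD$ we have
\[\lim_{t\to\infty}\frac{\Phi(Z+it\omega,F)}{t}=8\pi\mult_{\omega}(F).\]
\end{thm}

\begin{proof}
Fix $T\geq1$, and consider first the integral over $\calF_{T}$. The coset $\lambda+U$ contributes to $\frac{1}{t}\Theta_{L}(\tau,Z_{t})$ the vector $\ee_{\lambda+L}$ times
\[a_{t}(\lambda,\tau)=\frac{y}{t}\sum_{\nu\in\lambda+U}q^{\nu^{2}/2}e^{-2\pi yR_{t}(\nu)}.\]
The summand has absolute value $e^{-\pi y\|\nu\|_{t}^{2}}$. On $\calF$ we have $\frac{\pi y}{2}\geq1$, and therefore $\pi y\|\nu\|_{t}^{2}\geq\|\nu\|_{t}^{2}+\frac{\pi y}{2}R_{t}(\nu)$ by \eqref{CS}. Lemma \ref{Gauss} and Lemma \ref{majorant}$(i)$ now give
\begin{equation} \label{dominate}
|a_{t}(\lambda,\tau)|\leq\frac{y}{t}\,G_{t}\big(\lambda,\tfrac{y}{4}\big)\max_{\nu\in\lambda+U}e^{-\|\nu\|_{t}^{2}}\ll y\max_{\nu\in\lambda+U}e^{-\|\nu\|_{t}^{2}}\leq ye^{-Q(\lambda)}.
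\end{equation}
If $\lambda\notin U^{\perp}$ then the maximum tends to 0 by Lemma \ref{majorant}$(ii)$, and so does $a_{t}(\lambda,\tau)$. If $\lambda\in U^{\perp}$ then $\nu^{2}=\lambda^{2}$ on the whole coset, and $a_{t}(\lambda,\tau)\to g(\lambda,y)q^{\lambda^{2}/2}$ by Lemma \ref{Gauss}. By \eqref{summable} and \eqref{dominate}, dominated convergence on $\calF_{T}\times(L^{*}/U)$ yields
\begin{equation} \label{compact}
\lim_{t\to\infty}\frac{1}{t}\int_{\calF_{T}}\langle\Theta_{L}(\tau,Z_{t}),F(\tau)\rangle\meas=\int_{\calF_{T}}\langle\theta_{\omega}(\tau),F(\tau)\rangle\meas.
\end{equation}

On the strip $y\geq T$ we integrate over $x$ first, and obtain
\[\frac{1}{y}\int_{-1/2}^{1/2}\langle\Theta_{L}(\tau,Z_{t}),F(\tau)\rangle\,dx=c(0,0)+S_{t}(y),\qquad S_{t}(y)=\sum_{0\neq\lambda\in L^{*}}c(\lambda)e^{-2\pi yR_{t}(\lambda)}.\]
There is $N>0$ such that $c(\lambda)=0$ for $\lambda^{2}>N$, and $c(\lambda)\ll e^{-\lambda^{2}}$ because the Fourier series of $F$ converges at $\tau=i/\pi$. Since $2\pi y\geq2+y+\pi y$ for $y\geq1$, parts $(i)$ and $(iii)$ of Lemma \ref{majorant} show that for large $t$, every non-zero term of $S_{t}(y)$ is
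\[\ll e^{-\|\lambda\|_{t}^{2}}\,e^{-yR_{t}(\lambda)}\,e^{-\pi yR_{t}(\lambda)}\leq e^{-Q(\lambda)}\,e^{-\delta y/t^{2}}\,e^{-\pi yR_{t}(\lambda)}.\]
Summing coset by coset, and using Lemma \ref{Gauss} and \eqref{summable}, we find that
\begin{equation} \label{tail}
S_{t}(y)\ll e^{-\delta y/t^{2}}\sum_{\lambda\in L^{*}/U}e^{-Q(\lambda)}G_{t}\big(\lambda,\tfrac{y}{2}\big)\ll\Big(1+\frac{t}{\sqrt{y}}\Big)e^{-\delta y/t^{2}}.
\end{equation}
In particular $S_{t}$ contributes an entire function of $s$ to \eqref{liftdef}. The term $c(0,0)$ contributes $c(0,0)T^{-s}/s$, whose constant term is $-c(0,0)\log T$. Thus
\[\Phi(Z_{t},F)=\int_{\calF_{T}}\langle\Theta_{L}(\tau,Z_{t}),F(\tau)\rangle\meas-c(0,0)\log T+\int_{T}^{\infty}S_{t}(y)\frac{dy}{y},\]
and by \eqref{tail} the last integral is
\[\ll\int_{1}^{\infty}e^{-\delta y/t^{2}}\frac{dy}{y}+t\int_{T}^{\infty}\frac{dy}{y^{3/2}}\ll\log t+\frac{t}{\sqrt{T}}.\]
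Dividing by $t$ and applying \eqref{compact}, we arrive at
\[\limsup_{t\to\infty}\bigg|\frac{\Phi(Z_{t},F)}{t}-\int_{\calF_{T}}\langle\theta_{\omega}(\tau),F(\tau)\rangle\meas\bigg|\ll\frac{1}{\sqrt{T}}.\]
The implied constant is independent of $T$, and letting $T\to\infty$ finishes the proof.
\end{proof}

\section{Modularity of Special Divisors \label{Modularity}}

It remains to turn Theorem \ref{slope} into relations among the divisors $\Ztor(m,\mu)$, and to apply Serre duality in the manner of \cite{Bo2} and \cite{BZ}.

We need the following part of Theorem 13.3 of \cite{Bo1}, which concerns only the open domain. The multiplier system in that theorem has finite order (see the correction to \cite{Bo2}), and so it becomes trivial for a multiple of $F$.

\begin{thm} \label{Borcherds}
Let $F\in M^{!}$ have integral Fourier coefficients. After replacing $F$ by a positive integral multiple, there is a non-zero automorphic form $\Psi$ of weight $c(0,0)/2\in k_{0}\ZZ$ whose divisor on $X_{L}$ is $\frac{1}{2}\sum_{m,\mu}c(\mu,-m)Z(m,\mu)$, and which satisfies
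\begin{equation} \label{norm}
\Phi(v,F)=-4\log|\Psi(Z_{L})|-c(0,0)\log|(Z_{L},\overline{Z}_{L})|+\mathrm{const}
\end{equation}
away from the divisors $\lambda^{\perp}$ with $\lambda\in L^{*}$ and $\lambda^{2}>0$.
\end{thm}

The other input is the criterion in Theorem 3.1 of \cite{Bo2}, together with the main theorem of \cite{McG}.

\begin{prop} \label{criterion}
Let $a_{0}$ and $a(m,\mu)=a(m,-\mu)$ be elements of a complex vector space $V$. The series $a_{0}\ee_{0}+\sum_{m,\mu}a(m,\mu)q^{m}\ee_{\mu}$ is a holomorphic modular form of weight $1+\frac{n}{2}$ for $\rho_{L}$, with coefficients in $V$, if and only if
\[c(0,0)a_{0}+\sum_{m,\mu}c(\mu,-m)a(m,\mu)=0\]
for every $F\in M^{!}$. Moreover, both $M^{!}$ and $M$ are spanned by forms with integral Fourier coefficients.
\end{prop}

We can now determine the boundary orders of Borcherds products.

\begin{prop} \label{ordmult}
For $F$ and $\Psi$ as in Theorem \ref{Borcherds} and every ray $\omega$, we have $\ord_{\omega}(\Psi)=\mult_{\omega}(F)$.
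\end{prop}

\begin{proof}
Choose a generic $Z$ for which the formula of Lemma \ref{order} holds, and evaluate \eqref{norm} at $Z_{t}$. The second term on the right is $-c(0,0)\log(2|Y_{t}|^{2})=O(\log t)$. Hence $\Phi(Z_{t},F)=8\pi t\ord_{\omega}(\Psi)+O(\log t)$, and comparison with Theorem \ref{slope} gives the result.
\end{proof}

The following consequence is needed only for $n=2$, where $F_{m,\mu}$ may fail to be unique.

\begin{cor} \label{principal}
For $F\in H$, the number $\mult_{\omega}(F)$ depends only on the principal part of $F$. In particular, $\Ztor(m,\mu)$ is independent of the choice of $F_{m,\mu}$ and equals $\Ztor(m,-\mu)$.
\end{cor}

\begin{proof}
We have to show that $\mult_{\omega}$ vanishes on $M$, and by linearity it suffices to treat $F\in M$ with integral coefficients. The form $\Psi$ attached to a multiple of $F$ has no zeros or poles on $\calD$. Thus $\ord_{\omega}(\Psi)=0$ by Lemma \ref{order}, and Proposition \ref{ordmult} gives $\mult_{\omega}(F)=0$.
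\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ and $\Psi$ be as in Theorem \ref{Borcherds}. The forms $F$ and $\frac{1}{2}\sum_{m,\mu}c(\mu,-m)F_{m,\mu}$ have the same principal part. By Proposition \ref{ordmult} and Corollary \ref{principal}, we therefore have
\[\ord_{\omega}(\Psi)=\frac{1}{2}\sum_{m,\mu}c(\mu,-m)\mult_{\omega}(F_{m,\mu})\]
for every ray $\omega$. Adding the divisor of $\Psi$ on $X_{L}$, and recalling \eqref{Ztordef}, we get
\[\operatorname{div}_{\Xtor}(\Psi)=\frac{1}{2}\sum_{m,\mu}c(\mu,-m)\Ztor(m,\mu).\]
The left hand side has class $\frac{1}{2}c(0,0)\calL$ by Lemma \ref{order}, so that
\[-c(0,0)\calL+\sum_{m,\mu}c(\mu,-m)[\Ztor(m,\mu)]=0.\]
This relation is linear in $F$, and the forms for which we have proved it span $M^{!}$. It thus holds in $V=\CH^{1}(\Xtor)\otimes\CC$ for every $F\in M^{!}$, and Proposition \ref{criterion} shows that the series \eqref{series} is modular.
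\end{proof}

\begin{ex} \label{Igusa}
As a check on the constants, let $L$ be the sum of two hyperbolic planes and the root lattice $A_{1}$, so that $X_{L}$ is the Siegel modular threefold. Here $F=F_{1/4,1}=2q^{-1/4}\ee_{1}+20\ee_{0}+\cdots$ is weakly holomorphic, and its Borcherds product is Igusa's cusp form $\chi_{10}$. For isotropic $\omega$ we have $\theta_{\omega}=\ee_{0}+2q^{1/4}\ee_{1}+\cdots$. Hence $\langle\theta_{\omega},F\rangle$ is a holomorphic modular form of weight 0, equal to the constant 24, and
\[\mult_{\omega}(F)=\frac{1}{8\pi}\cdot24\cdot\frac{\pi}{3}=1.\]
This is the known order of $\chi_{10}$ along the divisor over the 1-dimensional cusp. Moreover $[\Ztor(\frac{1}{4},1)]=10\calL$, so the relation $20a_{0}+2[\Ztor(\frac{1}{4},1)]=0$ from Proposition \ref{criterion} forces the constant term $a_{0}$ to be $-\calL$.
\end{ex}

\end{document}
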